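\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\trcone}{\overline{C}\RR}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\Ntrop}{N^{\mathrm{trop}}_{\Delta,\lambda}}
\newcommand{\Nlog}{N^{\log}_{\Delta,\lambda,\rho}}

\begin{document}

\title[Counting Log Corals]{Counting Log Corals on the Tate Curve\\
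via Leading Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arg\"uz's correspondence theorem equates the number of log corals in a
degeneration of the unfolded Tate curve with a weighted count of tropical
corals. We give a short direct proof. The log corals with a given
tropicalization are constructed one vertex at a time, by intersecting two
cosets in $(\CC^\times)^2$. We also show that the count is not independent of
the asymptotic constraint, as had been claimed, and prove that it is constant
on the chambers of an explicit hyperplane arrangement.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

\subsection{Background and context}
In the Gross--Siebert approach to mirror symmetry, the coordinate ring of a
mirror is assembled from counts of log curves, and these counts are computed
tropically. For the Tate curve the relevant objects were introduced by
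Arg\"uz \cite{A}. A \emph{log coral} is a rational log curve, with some affine
components, in the central fiber $Y_0$ of a degeneration of the unfolded Tate
curve $\widetilde T$. A \emph{tropical coral} is a balanced tree in a
half-plane. The main theorem of that paper, \cite[Theorem 8.7]{A}, states that
the two counts agree.

The argument in \cite{A} compactifies part of $Y_0$ by adding a component, and
extends the corals across it. It then builds a two-parameter degeneration, uses
the deformation invariance of virtual counts to reach a torically transverse
situation, and applies the correspondence theorems of \cite{NS,GPS}.

We instead write the log corals down on $Y_0$ itself. The equality of the two
counts then rests on two basic facts: the local form of a log smooth curve, and
the description of log maps to an affine toric variety. We take only
definitions from \cite{A}, and use no earlier correspondence or invariance
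theorem.

\subsection{Outline of the paper}

\subsubsection{Tropical corals and log corals}
The counting problem is specified by a degree $\Delta$, an asymptotic
constraint $\lambda$, which fixes the lines containing the ends of a tropical
coral, and a log constraint $\rho$, which is a tuple of non-zero complex
numbers. We recall it in \S\S\ref{sec:target}--\ref{sec:log}.

\begin{theorem}[see Theorem \ref{main} for details]
For every $\lambda$ in the stable range and every $\rho$,
\[ \Nlog=\Ntrop . \]
This number is a log Gromov--Witten invariant of $\widetilde T$: the log corals
counted have no automorphisms, are rigid and unobstructed, and deform uniquely
with their constraints to all orders in the degeneration parameter.
\end{theorem}

Here is the argument. A log coral consists of one rational map to
$(\CC^\times)^2$ for each component, with leading terms that match at the
nodes. On the component of a trivalent vertex this map is determined by a
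single point $c\in(\CC^\times)^2$. Root the tree at its unconstrained end and
work from the leaves. Each of the two edges arriving at a vertex confines $c$
to a known coset of a one-dimensional subtorus. If $u,u'$ are their primitive
directions, the cosets meet in $|u\wedge u'|$ points. An edge of weight $w$
contributes a further choice of a $w$-th root. The product of these numbers is
the tropical multiplicity. The statement on deformations holds because they are
governed by the line bundle $\omega(p_0)$ on a curve of genus zero, and this
bundle has no cohomology.

\subsubsection{Dependence on the constraints}
The theorem shows that the count is independent of $\rho$. Theorems 1.1, 1.3
and 4.36 of \cite{A} assert that it is also independent of $\lambda$. That
assertion is false, and we replace it by the following one, which is not used
in the proof of the correspondence.

\begin{theorem}[see Example \ref{example} and Theorem \ref{chambers} for
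details]
There is a degree for which $\Ntrop$ takes both values $5$ and $8$ on the
stable range. For any degree, two constraints in the stable range give the same
count if they lie in the same chamber of the arrangement of hyperplanes on
which a partial sum of the moments of the ends vanishes.
\end{theorem}

\subsection{Related work}
Correspondence theorems for complete curves in toric varieties are due to
Mikhalkin \cite{M} and Nishinou--Siebert \cite{NS}, with constraints on the
boundary treated in \cite{GPS,MR}. Shorter proofs in genus zero were found by
A.~Gross \cite{G} and Ranganathan \cite{R}, who tropicalize a moduli space, and
by Tyomkin \cite{T}, who describes the curves over a valued field as a fiber of
a deformation of a map of tori. None of these treats corals. Over a log point
the equations are exactly binomial, and for corals they are triangular, so the
count needs no moduli space, lifting argument or global lattice index.

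The ingredients have precedents. Treating a log map to a toric variety as a
tuple of sections of $\M^\gp$, in order to avoid subdividing the target, is the
point of view of \cite[\S2.5]{RSW} and \cite{RW}, the work closest to ours in
method. Matching leading terms at nodes is familiar from \cite{P,FT}, and the
tropical form of stability appears in \cite[\S3]{R}. Counting along a rooted
tree goes back to \cite{M}, and the root of unity at an edge to
\cite[Proposition 7.1]{NS}. The normal bundle computation is a log version of
the classical one for Severi varieties, and the identity at a four-valent
vertex in \S\ref{sec:walls} is that of Gathmann--Markwig \cite{GM}.

\medskip
\noindent\textbf{Conventions.}
Let $N=\ZZ^2$, with dual lattice $M$ and torus $\GG(N)=N\otimes\CC^\times$. The
coordinates on $N_\RR$ are $(x,y)$, we call $y$ the \emph{height}, and $\wedge$
is the determinant. For $\chi\in M$ we write $z^\chi$ for the character of
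$\GG(N)$, and for $d\in N$ and $\kappa\in\CC^\times$ we write
$\kappa^d=d\otimes\kappa$. The \emph{edges} of a graph are bounded and its
\emph{legs} are unbounded. References to \cite{A} follow the final arXiv
version.

\section{The Degeneration of the Unfolded Tate Curve}\label{sec:target}

Fix an integer $b>0$. The truncated cone $\trcone=\{y\ge1\}\subset N_\RR$ is
divided by the \emph{walls} $\{x=jby,\ y\geq 1\}$, $j\in\ZZ$, into polyhedra.
These polyhedra and their faces are the \emph{cells}. For a cell $\sigma$, put
\[ P_\sigma=\{z^\chi t^r \mid \chi\in M,\ r\in\ZZ,\
\chi+r\ge0\text{ on }\sigma\}. \]
The charts $\Spec\CC[P_\sigma]$ glue to a toric variety $Y$, which carries its
toric log structure. The function $t$ has general fiber $\widetilde T$, the
toric surface whose cones are spanned by the cells. Its central fiber is
$Y_0=\widetilde T_0\times\mathbb A^1$, where the coordinate on $\mathbb A^1$ is
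$s=z^{(0,1)}t^{-1}$.

As in \cite[Construction 8.1]{A}, curves are counted after a base change of
sufficiently divisible order $k$, which we specify in \S\ref{sec:setup}. Let
$S$ be the standard log point, with its monoid written as
$\CC^\times\times t^{\frac1k\NN}$. By a \emph{log map} we mean a morphism
$f\colon C\to Y_0$ from a log smooth curve over $S$ with $f^\flat t=t$. This is
the same as a morphism over $S$ to the central fiber of the base change.

\section{Tropical Corals}\label{sec:trop}

\subsection{The tropical count}
We recall the definitions of \cite[\S4]{A}, restoring the legs that are cut off
there. A \emph{degree} is a tuple $\Delta=(d_0,\dots,d_n)$ in $N$, where
$n=\ell+m$, with $y(d_i)>0$ for $i\le\ell$ and $y(d_i)<0$ for $i>\ell$. As in
\cite[Definition 6.17]{A}, we have $\ell,m\ge1$. Let $w_i$ be the divisibility
of $d_i$. An \emph{asymptotic constraint} $\lambda$ consists of rational affine
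lines $\lambda_1,\dots,\lambda_\ell$, with $\lambda_i$ parallel to $d_i$. For
$i>\ell$ we set $\lambda_i=\RR d_i$.

\begin{definition}
A \emph{tropical curve matching $(\Delta,\lambda)$} is a map
$h\colon\Gamma\to N_\RR$ from a metric tree, with legs $e_0,\dots,e_n$ and
vertices of valence at least three, such that:
\begin{itemize}
\item[(i)] the edge lengths and the images of the vertices are rational;
\item[(ii)] $h$ is affine on each edge and leg, with slope in $N$ (possibly
zero), and the outgoing slopes at each vertex sum to zero;
\item[(iii)] $e_i$ has slope $d_i$, and $h(e_i)\subset\lambda_i$ for $i\ge1$.
\end{itemize}
The legs $e_0,\dots,e_\ell$ are \emph{positive} and the others \emph{negative}.
We call $h$ an \emph{upper curve} if all its vertices have height $>0$.
\end{definition}

A \emph{tropical coral} is obtained from such a curve by cutting off the
negative legs at height~$1$. One requires that no slope be zero, that all
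vertices lie in $\trcone$, that a vertex of height $1$ carry exactly one
negative leg, and that the cut create no divalent vertex. We identify a coral
with the curve it comes from. Its \emph{type} is the labelled tree left after
the cut, which determines all slopes by balancing. It is \emph{general} if all
vertices of $\Gamma$ are trivalent and have height $>1$.

\begin{definition}\label{stable}
The \emph{stable range} $\mathcal S_\Delta$ consists of the $\lambda$ such
that:
\begin{itemize}
\item[(i)] every coral matching $(\Delta,\lambda)$ is general;
\item[(ii)] for $1\le i\le\ell$, the point $\lambda_i\in N_\RR/\RR d_i$ is
interior to the image of the cone spanned by $d_0,\dots,d_\ell$;
\item[(iii)] for rational $r\ge1$, the type of any coral matching
$(\Delta,r\lambda)$ is also the type of a coral matching $(\Delta,\lambda)$.
\end{itemize}
\end{definition}

For a trivalent vertex $v$ let $\Mult(v)=|a\wedge a'|$, where $a,a'$ are two of
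its slopes. For $\lambda\in\mathcal S_\Delta$, the count $\Ntrop$ is the sum,
over the corals $h$ matching $(\Delta,\lambda)$, of
\[ \widetilde{\Mult}(h)=\frac1{w_1\cdots w_n}\prod_v\Mult(v). \]

\subsection{Corals in the stable range}
We orient every tree towards the end of $e_0$. In a trivalent tree each vertex
then has two incoming edges or legs, and one outgoing.

\begin{lemma}\label{rigid}
A labelled trivalent tree with all $\Mult(v)\ne0$ underlies at most one
tropical curve matching $(\Delta,\lambda)$.
\end{lemma}

\begin{proof}
The lines containing $e_1,\dots,e_n$ are given. Once the two incoming lines at
a vertex are known, the vertex is their unique common point, and this
determines the outgoing line.
\end{proof}

\begin{lemma}\label{upper}
Let $\lambda\in\mathcal S_\Delta$. Every upper curve matching
$(\Delta,\lambda)$ is a general tropical coral with all $\Mult(v)\ne0$. There
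are finitely many of them.
\end{lemma}

\begin{proof}
Let $h$ be such a curve. Collapse its edges of slope zero, and dilate by a
rational $r\ge1$ so that all vertices have height $>1$. This gives a coral
matching $(\Delta,r\lambda)$. By Definition~\ref{stable}(iii) and (i), its type
is that of a general coral $h'$ matching $(\Delta,\lambda)$. Collapsing an edge
creates a vertex of valence at least four, so nothing was collapsed. Thus every
upper curve matching $(\Delta,\lambda)$ is trivalent and has non-zero slopes.

Suppose that $\Mult(v)=0$, so that the three slopes at $v$ are parallel. If $v$
is the only vertex, then $\ell=1$ and $d_0$ is parallel to $d_1$, contrary to
Definition \ref{stable}(ii). Otherwise slide $h(v)$ along an adjacent edge,
keeping the other vertices fixed, until some edge first has length zero. The
result is an upper curve matching $(\Delta,\lambda)$ that is not trivalent,
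which we have excluded.

Lemma \ref{rigid} now gives $h=h'$. It also gives finiteness, since there are
finitely many labelled trivalent trees.
\end{proof}

\section{Log Corals}\label{sec:log}

\subsection{Log curves}
We use F.~Kato's description of a log smooth curve $C$ over $S$
\cite[\S1]{Kf}. The curve is nodal. Away from the \emph{special points}, that
is, the nodes and marked points, we have
$\M_C=\OO_C^\times\times t^{\frac1k\NN}$. At a marked point one adjoins a local
coordinate as a free generator. At a node one adjoins, \'etale locally,
suitable coordinates $\zeta,\zeta'$ on the two branches, with the relation
$\zeta\zeta'=t^l$ for some $l\in\frac1k\ZZ_{>0}$.

We write $C_v$ for the components of $C$, and $C_v^\circ\subset C_v$ for the
complement of the special points.

\begin{lemma}\label{gluing}
Let $C$ be a marked nodal curve with smooth components, and fix local
coordinates $\zeta,\zeta'$ on the branches of each node $e$. The structures of
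log smooth curve over $S$ on $C$ are classified, up to unique isomorphism, by
the families
\[ (l_e,\kappa_e)\in\tfrac1k\ZZ_{>0}\times\CC^\times . \]
A section of $\M_C^\gp$ is a family $(t^{r_v}\varphi_v)_v$, with
$r_v\in\frac1k\ZZ$ and $\varphi_v\in\OO(C_v^\circ)^\times$, whose two leading
terms at each node agree under the substitution $\zeta\zeta'=\kappa_et^{l_e}$.
Its germ at $p$ lies in $\M_C$ if and only if $r_v\ge0$ for the components
through $p$ and, when $p$ is marked, $\varphi_v$ has no pole at $p$.
\end{lemma}

\begin{proof}
Only the nodes need discussion. In Kato's coordinates a germ of $\M_C^\gp$ is
uniquely of the form
\[ t^r\zeta^jg=t^{r+jl}(\zeta')^{-j}g,\qquad j\in\ZZ,\quad g\in\OO_C^\times . \]
It lies in $\M_C$ exactly when both exponents of $t$ are non-negative. A unit
$g$ is a pair of units on the branches with the same value at the node. This
proves the description of sections in these coordinates, with $\kappa=1$.
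Changing the coordinates multiplies $\kappa$ by a constant, and every constant
occurs.

Thus restriction to the curves $C_v^\circ$ embeds $\M_C$ canonically in a sheaf
that does not depend on the log structure, and the structure map is given by
setting $t^{1/k}=0$. The image determines, and is determined by, the pairs
$(l_e,\kappa_e)$.
\end{proof}

\subsection{Log maps}
By Lemma \ref{gluing}, a homomorphism $F\colon M\to\Gamma(C,\M_C^\gp)$ is a
family $(t^{h(v)}\varphi_v)_v$ with $h(v)\in\frac1kN$ and
$\varphi_v\colon C_v^\circ\to\GG(N)$. At a special point, $\varphi_v$ has a
leading term $c\,\zeta^d$, with \emph{order} $d\in N$ and \emph{leading
coefficient} $c\in\GG(N)$. The only conditions are that, at each node $e$
joining $C_v$ to $C_{v'}$,
\begin{equation}\label{node}
d'=-d,\qquad h(v')=h(v)+l_ed,\qquad c'=c\,\kappa_e^{\,d}.
\end{equation}
Give the dual graph of $C$ the edge lengths $l_e$, and a leg for each marked
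point. By the first two equations, $h$ extends to a map from this graph to
$N_\RR$ whose slopes are the orders. This is the \emph{tropicalization} of $F$.
It is balanced at each complete component, because a principal divisor has
degree zero.

\begin{lemma}\label{maps}
The formula $F(\chi)=f^\flat z^\chi$ identifies log maps $f\colon C\to Y_0$
with those $F$ whose tropicalization sends each vertex, edge and leg into a
cell.
\end{lemma}

\begin{proof}
A log morphism from $U$ to $\Spec\CC[P_\sigma]$ is a homomorphism
$P_\sigma\to\Gamma(U,\M_U)$. A point $p\in C$ corresponds to a vertex, edge or
leg $\gamma$. By Lemma \ref{gluing}, the germ of $F(\chi)t^r$ at $p$ lies in
$\M_C$ if and only if $\chi+r\ge0$ on $h(\gamma)$. So $F$ defines a morphism to
the chart of $\sigma$ near $p$ exactly when $h(\gamma)\subset\sigma$. Two such
morphisms agree, since both factor through the chart of the common face. They
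land in $Y_0$ because $t$ vanishes on $C$.
\end{proof}

\subsection{The log count}
For $1\le i\le n$ let $\chi_i$ be the generator of $d_i^\perp\cap M$ that is
positive on $(1,0)$. A \emph{log constraint} is a tuple
$\rho\in(\CC^\times)^n$. The following collects the definitions of
\cite[\S\S6.2--6.4]{A}.

\begin{definition}\label{logcoral}
A \emph{log coral} is a log map $f\colon C\to Y_0$, where $C$ is a tree of
projective and affine lines, such that:
\begin{itemize}
\item[(i)] the underlying map is stable, that is, each contracted complete
component has at least three special points;
\item[(ii)] $s\circ f$ vanishes at the marked points and is non-constant on
each affine component;
\item[(iii)] each affine component $C_v$ is \emph{parallel}: if $\chi(h(v))=0$,
then $z^\chi\circ\varphi_v$ has no zero or pole at infinity.
\end{itemize}
Label the marked points $p_0,\dots,p_\ell$, and the points at infinity of the
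affine components $p_{\ell+1},\dots,p_n$. Let $v_i$ be the vertex of the
component of $p_i$. The coral \emph{matches $(\Delta,\lambda)$} if
\begin{itemize}
\item[(iv)] the order at $p_i$ is $d_i$ for $i\le\ell$, and
$h(v_i)\in\lambda_i$ for $1\le i\le\ell$;
\item[(v)] $d_i=-\deg(s\circ f|_{C_{v_i}})\cdot h(v_i)$ for
$i>\ell$.\footnote{The sign is omitted in \cite{A}. It is forced by
$y(d_i)<0$.}
\end{itemize}
It \emph{matches $\rho$} if $(z^{\chi_i}\circ\varphi_{v_i})(p_i)=\rho_i$ for
$1\le i\le n$. The number of isomorphism classes of log corals matching
$(\Delta,\lambda)$ and $\rho$ is $\Nlog$.
\end{definition}

Let $\Ch$ be the complete log curve obtained by adding $p_{\ell+1},\dots,p_n$
to $C$ as marked points. By Lemma \ref{gluing}, the sheaves $\M^\gp$ on $C$ and
on $\Ch$ have the same global sections. So we regard $F$ as defined on $\Ch$,
and its tropicalization as a balanced tree with legs $e_0,\dots,e_n$.

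Consider an affine component $C_v$, with order $d$ at infinity. The function
$s\circ f$ is non-zero on it exactly when $h(v)$ has height $1$, and it is then
a polynomial of degree $-y(d)$. Condition (iii) says that $d\in\RR h(v)$, that
is, $d=y(d)h(v)$. At $p_0,\dots,p_\ell$ the vanishing of $s\circ f$ follows
from $y(d_i)>0$. Hence (ii)--(v) together are equivalent to:
\begin{itemize}
\item[$(*)$] each leg $e_i$ has slope $d_i$ and, for $i\ge1$, lies on
$\lambda_i$, and the negative legs start at height $1$.
\end{itemize}

\section{Tropicalizations of Log Corals}

Let $\lambda\in\mathcal S_\Delta$. For a tropical coral
$h\colon\Gamma\to N_\RR$ matching $(\Delta,\lambda)$, let $\Gamma_h$ be the
subdivision of $\Gamma$ at the points where it crosses a wall transversally,
and at the point of height $1$ on each negative leg. There are finitely many
such points, since $x/y$ is bounded on each edge and positive leg, and negative
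legs are radial.

\begin{proposition}\label{tropicalization}
Let $\Ch$ be a complete log curve of genus zero over $S$, with marked points
$p_0,\dots,p_n$. A homomorphism $F\colon M\to\Gamma(\Ch,\M^\gp_{\Ch})$ comes
from a log coral matching $(\Delta,\lambda)$ if and only if its tropicalization
is $\Gamma_h\to N_\RR$ for a tropical coral $h$ matching $(\Delta,\lambda)$.
\end{proposition}

\begin{proof}
We first interpret stability. On a complete component $C_v$ with at most two
special points we have $\varphi_v=c\,\zeta^d$ in a suitable coordinate, with
$d=0$ if there is only one. Let $\sigma$ be the smallest cell containing
$h(v)$. A monomial $z^\chi t^r\in P_\sigma$ pulls back to zero on $C_v^\circ$
unless $\chi+r$ vanishes on $\sigma$, and in that case it pulls back to a
non-zero multiple of $\zeta^{\chi(d)}$. So $C_v$ is contracted if and only if
$d$ is tangent to $\sigma$.

Suppose that $F$ comes from a log coral. By stability the dual graph of $\Ch$
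has no univalent vertex. All its vertices have height $\geq1$, so by $(*)$,
erasing the divalent ones gives an upper curve $h$ matching $(\Delta,\lambda)$.
By Lemma \ref{upper}, $h$ is a general tropical coral. Its only points of
height $1$ therefore lie on the negative legs, one on each, and these are the
vertices of the affine components. Every other divalent vertex has height $>1$,
so by stability it is a transverse crossing of a wall. Every such crossing is a
vertex, by Lemma \ref{maps}. Thus the dual graph is $\Gamma_h$.

Conversely, if the tropicalization is $\Gamma_h\to N_\RR$, then Lemma
\ref{maps} gives a log map on $\Ch\setminus\{p_{\ell+1},\dots,p_n\}$. It
satisfies $(*)$, and it is stable by the first paragraph.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Set-up}\label{sec:setup}
Fix $\Delta$, $\lambda\in\mathcal S_\Delta$ and $\rho$. Let $k$ be any positive
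integer such that, for each of the finitely many tropical corals $h$ matching
$(\Delta,\lambda)$, the vertices of $\Gamma_h$ map to $\frac1kN$ and its edge
lengths lie in $\frac1k\ZZ$. This is the rescaling of
\cite[Construction 8.1]{A}, with the wall crossings counted among the vertices,
as Proposition \ref{tropicalization} shows they must be.

\subsection{The log corals over a tropical coral}

\begin{proposition}\label{count}
Let $h\colon\Gamma\to N_\RR$ be a tropical coral matching $(\Delta,\lambda)$.
Up to isomorphism, exactly $\widetilde{\Mult}(h)$ log corals match $\rho$ and
have tropicalization $\Gamma_h\to N_\RR$. None has a non-trivial automorphism.
\end{proposition}

\begin{proof}
Each component has two or three special points, so $\Gamma_h$ determines the
marked curve underlying $\Ch$. It also determines the lengths $l_e$ and the
points $h(v)$, and the first two equations of \eqref{node} hold. It remains to
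choose the $\kappa$'s and the $\varphi_v$ subject to the third equation and to
$\rho$. We begin by fixing coordinates.

At a trivalent vertex $v$, order the two incoming edges or legs, and let
$a_v,a_v'$ be their slopes, directed away from $v$. Take the coordinate $\zeta$
on $C_v$ that puts their special points at $0,1$ and the third at $\infty$. Use
the local coordinates $\zeta$, $1-\zeta$, $1/\zeta$ at these points. Then
\[ \varphi_v=c_v\,\zeta^{a_v}(1-\zeta)^{a'_v},\qquad c_v\in\GG(N), \]
and the three leading coefficients are $c_v$, $c_v$ and $(-1)^{a'_v}c_v$.

Next, run along each edge of $\Gamma$ from its tail, and along each leg from
its vertex. On each divalent component that we meet, take a coordinate $\zeta$
that is $0$ at the node where we enter and $\infty$ at the other special point,
and use the local coordinates $\zeta$, $1/\zeta$. There is a unique scaling of
$\zeta$ for which $\kappa=1$ at the node where we enter. Here
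$\varphi=c\,\zeta^d$ has leading coefficient $c$ at both ends, and by
\eqref{node}, $c$ is the leading coefficient on the preceding component. So
divalent components involve no choice, and pass the leading coefficient on
unchanged. One parameter $\kappa_e$ remains for each edge $e$ of $\Gamma$, at
its last node, and none remains for a leg.

An isomorphism of log corals preserves the labels, hence each component, hence
these coordinates. By Lemma \ref{gluing} there are no non-trivial
automorphisms, and the isomorphism classes correspond bijectively to the
solutions $(c_v,\kappa_e)$ of
\begin{align}
z^{\chi_i}(c_v)&=\rho_i
&&\text{for each leg $e_i$, $i\geq1$, with vertex $v$,}\label{leg}\\
c_{v'}&=(-1)^{a'_v}c_v\,\kappa_e^{\,d_e}
&&\text{for each edge $e$ from $v$ to $v'$, of slope $d_e$.}\label{edge}
\end{align}

Write the slope of each edge or leg as $w_eu_e$, with $w_e>0$ and $u_e$
primitive, and let $\GG_e=\{\kappa^{u_e}\}\cong\CC^\times$ be the corresponding
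subtorus. Equation \eqref{leg} puts $c_v$ on a given coset of $\GG_{e_i}$. Once
$c_v$ is known, \eqref{edge} puts $c_{v'}$ on a given coset of $\GG_e$, and
each point of that coset arises from $w_e$ values of $\kappa_e$.

Now choose the $c_v$ in the order given by the orientation. If $e,e'$ are
incoming at $v$, then $c_v$ must lie on a known coset of $\GG_e$ and on a known
coset of $\GG_{e'}$. On the second coset, the equation of the first reads
$\kappa^{u_e\wedge u_{e'}}=\text{const}$. The exponent is non-zero by Lemma
\ref{upper}, so there are
\[ |u_e\wedge u_{e'}|=\frac{\Mult(v)}{w_ew_{e'}} \]
choices for $c_v$. Every edge, and every leg except $e_0$, is incoming at
exactly one vertex. The number of solutions is therefore
\[ \frac{\prod_v\Mult(v)}{w_1\cdots w_n\prod_{\text{edges}}w_e}\cdot
\prod_{\text{edges}}w_e=\widetilde{\Mult}(h). \qedhere \]
\end{proof}

\subsection{Deforming log corals}
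The domain of a log coral is not proper, so the assertion that $\Nlog$ is a log
Gromov--Witten invariant needs an interpretation. In \cite{A} it is justified
by analogy with the transversality statement \cite[Proposition 7.3]{NS}. It
means that the corals are reduced and unobstructed points of their moduli
space, so that their virtual number is their actual number, and that each
deforms uniquely, with its constraints, towards the general fiber
$\widetilde T$ of $Y$. We now prove this.

Let $A$ be a local Artinian $\CC[[t^{1/k}]]$-algebra with residue field $\CC$,
with the log structure generated by $t^{1/k}$. A \emph{lifting} of a log coral
to $A$ is a log smooth lifting of $\Ch$, together with a lifting $F_A$ of $F$,
such that for $1\le i\le n$ the local unit $t^{-\chi_i(\lambda_i)}F_A(\chi_i)$
equals $\rho_i$ along the section $p_i$. The condition in Lemma \ref{maps}
depends only on ghost sheaves, so $F_A$ defines a log morphism to $Y$ away from
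$p_{\ell+1},\dots,p_n$. That $F_A$ extends over these sections is the relative
form of the conditions at infinity.

\begin{proposition}\label{deform}
A log coral matching $(\Delta,\lambda)$ and $\rho$ has exactly one lifting to
each $A$, up to unique isomorphism.
\end{proposition}

\begin{proof}
Let $\omega$ be the dualizing sheaf of $\Ch$, and
$\Theta=\omega(p_0+\dots+p_n)^{-1}$ its log tangent bundle. The map
$d\log F\colon\Theta\to N\otimes\OO$ vanishes nowhere. Indeed, at a special
point its value is the slope, which is non-zero. Elsewhere it is a non-zero
vector times $d\zeta/\zeta$, or else
$a_v\,d\zeta/\zeta+a'_v\,d\zeta/(\zeta-1)$ with $a_v,a'_v$ independent. Its
cokernel is thus a line bundle, and taking determinants identifies it with
$\omega(p_0+\dots+p_n)$.

Let $\mathcal E\subset N\otimes\OO$ be the sheaf of sections $\xi$ with
$\chi_i(\xi(p_i))=0$ for $1\le i\le n$. The image of $\Theta$ in the fiber at
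$p_i$ is $\CC d_i=\ker\chi_i$, so
\[ \mathcal E/\Theta\cong\omega(p_0). \]
Since $\Ch$ has genus zero, $\OO(-p_0)$ has no cohomology. By Serre duality,
neither has $\omega(p_0)$.

We argue by induction on the length of $A$. Let $J\subset A$ be an ideal of
length one, and fix the lifting to $A/J$. Log smooth liftings of the curve to
$A$ exist locally, are locally isomorphic, and have automorphism sheaf
$\Theta\otimes J$ \cite[Proposition 3.14]{Kk}. On such a local lifting, the
liftings of $F$ that satisfy the constraints form a torsor under
$\mathcal E\otimes J$, and the automorphisms act on them through the injection
$d\log F$. So local liftings of the coral have no automorphisms, and their
isomorphism classes form a torsor under $\omega(p_0)\otimes J$. As $H^1$ and
$H^0$ vanish, this torsor has exactly one global section.
\end{proof}

\begin{theorem}\label{main}
Let $\Delta$ be a degree, $\lambda\in\mathcal S_\Delta$, and $\rho$ any log
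constraint. Then
\[ \Nlog=\Ntrop . \]
Moreover, this number is a log Gromov--Witten invariant of the unfolded Tate
curve, in the sense explained above.
\end{theorem}

\begin{proof}
By Proposition \ref{tropicalization}, each log coral lies over a tropical coral
$h$ matching $(\Delta,\lambda)$. Summing Proposition \ref{count} over $h$ gives
the equality. The last assertion follows from the absence of automorphisms and
Proposition \ref{deform}.
\end{proof}

\subsection{Punctured log maps}
The count can also be expressed on $\widetilde T$ itself, as in
\cite[Theorem 9.4]{A}. A pre-stable \emph{punctured map} \cite[\S2.1]{ACGS} is
a log morphism defined after enlarging $\M_C$ inside $\M_C^\gp$, as little as
possible, by germs with poles at the punctures. Over $S$ these germs must have
a positive exponent of $t$.

\begin{corollary}
Consider stable punctured maps of genus zero over $S$ to $\widetilde T_0$, with
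marked points $p_0,\dots,p_\ell$ and punctures $p_{\ell+1},\dots,p_n$. The
number of those that have orders $d_i$, have $h(v_i)\in\lambda_i$ for $i\ge1$,
and match $\rho$, is $\Ntrop$.
\end{corollary}

\begin{proof}
As in Lemma \ref{maps}, such a map is a homomorphism $F$ whose tropicalization
has vertices of positive height, and sends edges and positive legs into cones
of the fan of $\widetilde T$. The punctures add no condition: there $d_i$ is a
negative multiple of $h(v_i)$, so a monomial with a pole has a positive
exponent of $t$. Lemma \ref{upper} applies to all upper curves. Hence
Propositions \ref{tropicalization} and \ref{count} hold with the same proofs,
with the points of height $1$ omitted from the subdivision $\Gamma_h$.
\end{proof}

\section{Dependence on the Asymptotic Constraint}\label{sec:walls}

Write $\lambda_i=\{p\mid p\wedge d_i=\mu_i\}$. We call $\mu_i$ the
\emph{moment} of $\lambda_i$, so that $\mu_i=0$ for $i>\ell$. For a set of
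indices $I$, put $\mu_I=\sum_{i\in I}\mu_i$.

\begin{example}\label{example}
Let $\ell=2$, $m=1$ and $\Delta=((-1,1),(0,1),(2,1),(-1,-3))$. Let $\tau_j$,
for $j=0,1,2$, be the trivalent tree in which $e_3$ and $e_j$ share a vertex.
The table lists the height of that vertex, and then the height of the other
one, computed as in Lemma \ref{rigid}. Here $\mu_0=-\mu_1-\mu_2$.
\begin{center}
\begin{tabular}{ccccc}\toprule
tree & $\widetilde{\Mult}$ & heights & $(\mu_1,\mu_2)=(1,-10)$ &
$(\mu_1,\mu_2)=(-1,-10)$\\ \midrule
$\tau_0$ & $8$ & $3\mu_0/4,\ (\mu_1-\mu_2)/2$ & $27/4,\ 11/2$ & $33/4,\ 9/2$\\
$\tau_1$ & $3$ & $3\mu_1,\ (\mu_0-\mu_2)/3$ & $3,\ 19/3$ & $-3,\ 7$\\
$\tau_2$ & $5$ & $-3\mu_2/5,\ \mu_0-\mu_1$ & $6,\ 8$ & $6,\ 12$\\ \bottomrule
\end{tabular}
\end{center}
A tree is realized by a tropical curve exactly when the first height is smaller
than the second, and a four-valent curve would require them to be equal. So the
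corals are $\tau_1,\tau_2$ for the first constraint, and $\tau_2$ alone for the
second. They are general, and dilating by $r\ge1$ creates no others.
Definition \ref{stable}(ii) holds because $d_1$ is interior to the cone and
$\mu_2<0$. Both constraints therefore lie in $\mathcal S_\Delta$, and the
counts are $8$ and $5$.

For the second constraint, $\tau_1$ is a tropical curve of which no dilate is a
coral. This contradicts \cite[Lemma 4.35]{A}. The proof of
\cite[Theorem 8.7]{A} equates both counts with the count of all plane tropical
curves, which is $8$ here, so it does not cover this constraint.
\end{example}

\begin{theorem}\label{chambers}
Let $\lambda,\lambda'\in\mathcal S_\Delta$ have moments $\mu,\mu'$. If
$\mu_I\mu'_I>0$ for every non-empty $I\subset\{1,\dots,\ell\}$, then
$\Ntrop=N^{\mathrm{trop}}_{\Delta,\lambda'}$.
\end{theorem}

\begin{proof}
We may assume $\sum d_i=0$, and we let all $n$ moments vary in $\RR^n$. Let
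$\tau$ run over the labelled trivalent trees with non-zero multiplicities. The
recursion of Lemma \ref{rigid} gives vertex positions and signed edge lengths
that are linear functions on $\RR^n$. The lengths are independent, since they
can be prescribed freely. Let $K_\tau$ be the cone on which they are all
non-negative, and let $\eta_\tau$ be the least height of a vertex. The moment
$h\wedge d$ of an edge of slope $d$ is constant along it, and moments are
balanced at vertices. So an edge directed away from $e_0$ has moment $\mu_I$,
where $I$ is the set of legs beyond it.

Let $\Lambda$ be the segment from $\mu$ to $\mu'$. We claim that on the
interval $\Lambda\cap K_\tau$ the function $\eta_\tau$ is positive everywhere
or nowhere. Suppose that it vanishes at some point, and there take a maximal
subtree whose vertices have height $0$. The slopes leaving it sum to zero, and
those of edges and positive legs point strictly upwards. So one of its vertices
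$v$ carries a negative leg, and must be the origin. Both incoming moments at
$v$ then vanish. By hypothesis no positive leg lies beyond $v$, so $v$ is at
the origin along all of $\Lambda$. Thus $\eta_\tau\le0$ on $\Lambda$, and the
claim follows by continuity.

Choose $\epsilon>0$ smaller than all positive values of each $\eta_\tau$ on
$\Lambda\cap K_\tau$. Choose a convex open neighborhood $U$ of $\Lambda$ such
that $\eta_\tau\ne\epsilon$ on $U\cap K_\tau$ for all $\tau$. At a point of
$U$, let $\nu$ be the sum of $\widetilde{\Mult}(\tau)$ over the $\tau$ for
which the point lies in $K_\tau$ and $\eta_\tau>\epsilon$. By Lemma
\ref{upper}, each endpoint of $\Lambda$ is interior to every cone that
contributes there. So near each endpoint $\nu$ is constant and equals the count
of corals.

Along a generic segment in $U$, the function $\nu$ can jump only where some
tree has exactly one edge of length zero. This gives a curve with a four-valent
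vertex. Let $a_1,\dots,a_4$ be the outgoing slopes there, and
$\alpha_1,\dots,\alpha_4$ their moments, as functions on $\RR^n$. We use the
identity
\[ (a_2\wedge a_3)a_1+(a_3\wedge a_1)a_2+(a_1\wedge a_2)a_3=0. \]
In the resolution that pairs $a_1$ with $a_2$ at a vertex $P$, the other new
vertex is $P+l(a_3+a_4)$, where $l$ is the length of the new edge. Taking the
determinant of $P$ with the identity gives
\[ (a_1\wedge a_2)(a_4\wedge a_3)\,l=W:=
(a_2\wedge a_3)\alpha_1+(a_3\wedge a_1)\alpha_2+(a_1\wedge a_2)\alpha_3 . \]
The other two resolutions arise by permuting $1,2,3$ cyclically, which fixes
$W$. The three coefficients of $l$ sum to zero, as one sees by taking the
determinant of $a_4$ with the identity. Resolutions with positive coefficient
occur for $W>0$, and those with negative coefficient for $W<0$. The absolute
value of the coefficient is the product of the multiplicities of the two new
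vertices. The other vertices, and the least height at the crossing, are common
to the resolutions. Hence $\nu$ does not jump.
\end{proof}

\end{document}
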